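\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\overline{\mathbb{R}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HY}{\mathcal{H}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\SD}{\mathcal{S}}
\newcommand{\LB}{\Lambda^{-}}
\newcommand{\SF}{\langle \F \rangle}
\newcommand{\SDP}{\SD\setminus \overline{H_P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
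\renewcommand{\leq}{\leqslant}

\title{A trace inequality and the boundary of the hyperbolic locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christodoulou proved that the semidiscrete and inverse-free tuples in $\mathrm{SL}(2,\mathbb{R})^N$ that lie outside the closure of the principal components form a closed set, and used this to answer a question of Avila, Bochi and Yoccoz, and Jacques and Short. We give a short, elementary proof of both results. It rests on an explicit trace inequality, and uses neither J{\o}rgensen's inequality nor the structure theory of M\"obius semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$. A tuple $(A_1,\dots,A_N)\in\SL^N$ determines a locally constant linear cocycle over the full shift on $N$ symbols, whose iterates are the products of the matrices $A_i$. The tuple is \emph{uniformly hyperbolic} if, for some $C>0$ and $\lambda>1$, every product of length $n$ has norm at least $C\lambda^n$. Yoccoz \cite{Yo} and Avila, Bochi and Yoccoz \cite{ABY} began the study of the set of such tuples and of its boundary. We are concerned with the following subsets of the parameter space.

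\begin{definition}
The \emph{hyperbolic locus} $\HY$ consists of the uniformly hyperbolic tuples. The \emph{elliptic locus} $\EL$ consists of the tuples for which some product is elliptic or is the identity. The \emph{semidiscrete and inverse-free locus} $\SD$ consists of the tuples whose products avoid a neighbourhood of the identity.
\end{definition}

We have $\HY\subseteq\SD\subseteq\EL^c$. For $N=2$ it is known that $\overline{\HY}=\EL^c$ \cite[Theorem 3.3]{ABY}. The next question goes back to \cite{Yo} and \cite{ABY}, where identity products were not included in the definition of $\EL$. Jacques and Short \cite{JS} found a counterexample to that version and proposed this one.

\begin{question}\label{Q}
Does the equality $\overline{\HY}=\EL^c$ hold for every $N$?
\end{question}

Let $H_P$ be the set of tuples whose matrices have positive entries after a simultaneous conjugation and changes of sign. This set is a union of connected components of $\HY$, called the \emph{principal components} (see \cite{Yo} and \cite[Section 2.1]{ABY}), and so $\HY\setminus H_P\subseteq\SDP$. Our purpose is to give a simple proof of the main results of Christodoulou \cite[Theorems 1.5 and 4.5, and Section 5]{Ch}.

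\begin{theorem}[\cite{Ch}]\label{main}
The set $\SDP$ is closed. In particular, $\overline{\HY\setminus H_P}\subseteq\SD$.
\end{theorem}

\begin{corollary}[\cite{Ch}]\label{answer}
For every $N\geq3$ the answer to Question~\ref{Q} is negative.
\end{corollary}

The proof in \cite{Ch}, which is the only one we know of, depends on two substantial theorems of Jacques and Short. One is a J{\o}rgensen inequality for semigroups, which they deduce from the classical inequality and their classification of two-generator semidiscrete semigroups. The other says that a finitely generated, non-elementary, semidiscrete semigroup is a group if its forward limit set contains its backward limit set. These are combined with a case analysis of degenerating configurations of axes \cite[Lemma 4.10 and Theorem 4.11]{Ch}.

We use none of these results. For $A,B\in\SL$ of trace at least $2$, with largest eigenvalues $a,b\geq1$, put
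\[
\tau(A,B)=ab\tr(AB)-a^2-b^2,
\]
and extend $\tau$ to all pairs of non-elliptic matrices by $\tau(\pm A,\pm B)=\tau(A,B)$. This function is continuous and invariant under conjugation, and $\tau(A,I)=0$. We prove the following.

\begin{theorem}\label{ineq}
If $(A_1,\dots,A_N)\in\SDP$, then every product $B$ of the matrices $A_i$ satisfies
\[
\max_{1\leq i\leq N}\lvert\tau(A_i,B)\rvert\geq1.
\]
\end{theorem}

This inequality passes to limits and keeps $B$ away from the identity. It therefore shows at once that the closure of $\SDP$ lies in $\SD$, which is enough for the second assertion of Theorem~\ref{main} and for Corollary~\ref{answer}. That the closure also avoids $\overline{H_P}$ will follow from the fact that finitely many pairwise intersecting intervals in a line have a common point.

Several ideas are borrowed. The division of pairs according to whether they preserve an interval, and the use of two maps whose images cover an interval, come from \cite{Ch}, as does the example in Section~\ref{counter}. Lemma~\ref{descent} is known in substance, and its proof is a short form of the trace reduction in \cite[Section 5]{Go}; see also \cite[Section 3]{ABY} and \cite{JS}. The savings come from three places. Lemma~\ref{cover} replaces the limit set theorem of Jacques and Short by the construction of a single recurrent orbit. The proof of Theorem~\ref{ineq} finds an invariant interval as a gap of the backward limit set. Finally, Theorem~\ref{stable} replaces the analysis of axes. Parabolic and hyperbolic elements are treated together in all three.

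\section{Preliminaries}

\subsection{M\"obius transformations}

None of the loci is affected by changing the signs of the matrices, so we work with tuples $\F=(f_1,\dots,f_N)$ in $\PSL^N$. They act by M\"obius transformations on the upper half-plane $\HH$ and on the circle $\RR=\R\cup\{\infty\}$. We write $\SF$ for the semigroup generated by $\F$, so that $\F\in\SD$ means $\Id\notin\overline{\SF}$. We allow conjugation by the reflections $x\mapsto-x$ and $x\mapsto1/x$ of $\RR$, which also preserves the loci.

The attracting and repelling fixed points of a hyperbolic transformation $f$ are denoted by $\alpha(f)$ and $\beta(f)$. If $f$ is parabolic, both symbols denote its fixed point. These points depend continuously on $f$.

Suppose that $\F\in\SD$. Then every element of $\SF$ is hyperbolic or parabolic, since the powers of an elliptic transformation come arbitrarily close to $\Id$. Also, $\SF$ cannot contain two translations $z+t$, or two dilations $e^tz$, with parameters $t$ of opposite signs. Indeed, an additive semigroup of real numbers with elements of both signs has $0$ in its closure.

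\subsection{Invariant intervals}

By an \emph{interval} $(u,v)$ of $\RR$ we mean the positively oriented open arc from $u$ to $v$, where $u\neq v$. An interval $J$ is \emph{invariant} under $f$ if $f(J)\subseteq J$, and is an \emph{invariant interval of $\F$} if it is invariant under every $f_i$. Thus $(0,\infty)$ is invariant under $f$ exactly when $f$ is given by a non-negative matrix. Likewise, $\F\in H_P$ exactly when there is an interval $J$ with $f_i(\overline J)\subseteq J$ for all $i$. Such an interval contains every $\alpha(f_i)$ and no $\beta(f_i)$.

\begin{lemma}\label{interval}
Let $\F\in\SD$.
\begin{enumerate}
\item If all the points $\alpha(f_i)$ coincide, or all the points $\beta(f_i)$ coincide, then $\F$ has an invariant interval.
\item The tuple $\F$ has an invariant interval if and only if $\F\in\overline{H_P}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\alpha(f_i)=\infty$ for all $i$, then $f_i(z)=\lambda_iz+t_i$ with $\lambda_i\geq1$. Any translations among these maps have the same direction, so $(R,\infty)$ or $(-\infty,-R)$ is invariant for large $R$. If the points $\beta(f_i)$ coincide, apply this to the inverses and pass to the complementary interval.

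(2) Every non-negative matrix in $\SL$ is a limit of positive ones, which gives one implication. Conversely, let $\F$ be a limit of tuples in $H_P$, with intervals $(u_m,v_m)$ as above. We may assume that $u_m\to u$ and $v_m\to v$. If $u\neq v$, then $(u,v)$ is an invariant interval of $\F$. If $u=v$, then along a subsequence either the intervals or their complements shrink to $u$. Hence $\alpha(f_i)=u$ for all $i$, or $\beta(f_i)=u$ for all $i$, and (1) applies.
\end{proof}

\subsection{The backward limit set}

For $\F\in\SD$, the \emph{backward limit set} $\LB$ is the set of $x\in\RR$ for which there is a sequence $(g_n)$ in $\SF$ with $g_n^{-1}(z)\to x$ for one, and hence every, $z\in\HH$. It is closed, it contains each $\beta(f_i)$, and $f_i^{-1}(\LB)\subseteq\LB$. We call the components of $\RR\setminus\LB$ \emph{gaps}. By the last inclusion, each $f_i$ maps every gap into a gap. The next lemma is a standard property of limit sets (compare \cite{FMS}).

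\begin{lemma}\label{perfect}
If $\F\in\SD$ has no invariant interval, then $\LB$ has no isolated points. Consequently, the gaps are intervals with pairwise disjoint closures.
\end{lemma}

\begin{proof}
By Lemma~\ref{interval}(1), $\LB$ has at least two points. If it had exactly two, then each $f_i$ would permute them and, not being elliptic, would fix both. This would give an invariant interval. So $\LB$ has at least three points.

Take $x\in\LB$ and $(g_n)$ as in the definition. Along a subsequence, the matrices of $g_n^{-1}$ divided by their norms converge to a real matrix of rank one. Its image is the line corresponding to $x$, so $g_n^{-1}(y)\to x$ for every $y\in\RR$ except the point corresponding to its kernel. In particular, this holds for two distinct points of $\LB$. Their images under $g_n^{-1}$ are distinct points of $\LB$, so $x$ is not isolated.
\end{proof}

\section{Pairs of M\"obius transformations}\label{pairs}

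Throughout this section $\F\in\SD$, and $f,h$ are elements of $\SF$ with $\alpha(f)\neq\alpha(h)$. Conjugate so that $\alpha(f)=0$ and $\alpha(h)=\infty$. Then
\begin{equation}\label{normal}
f(z)=\frac{z}{sz+a^2}\quad\text{and}\quad h(z)=b^2z+t,\qquad\text{where } a,b\geq1\text{ and }s,t\in\R.
\end{equation}
The corresponding matrices are
\[
A=\begin{pmatrix}1/a&0\\ s/a&a\end{pmatrix}\quad\text{and}\quad B=\begin{pmatrix}b&t/b\\0&1/b\end{pmatrix}.
\]
Since $ab\tr(AB)=a^2+b^2+st$, we have $\tau(f,h)=st$.

\begin{lemma}\label{descent}
If $st>-1$, then $st\geq0$. So, after conjugating by $x\mapsto -x$ if necessary, $s,t\geq0$ and $(0,\infty)$ is invariant under $f$ and $h$.
\end{lemma}

\begin{proof}
Suppose that $-1<st<0$, and write $[A,B]=ABA^{-1}B^{-1}$. The number
\[
\kappa=\tr[A,B]-2=\frac{st\,\bigl(st-(a^2-1)(b^2-1)\bigr)}{a^2b^2}
\]
lies in $(0,1)$, because $1+(a^2-1)(b^2-1)\leq a^2b^2$. Call a pair $X,Y$ in the matrix semigroup generated by $A$ and $B$ \emph{admissible} if $\tr[X,Y]=\kappa+2$ and both $\tr X$ and $\tr Y$ lie in $[2,\tr XY^{-1}]$. This condition is symmetric in $X$ and $Y$. The pair $A,B$ is admissible, since $\tr AB^{-1}=ab+(1-st)/(ab)$.

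Given an admissible pair, let $x,y,z,w$ be the traces of $X,Y,XY,XY^{-1}$, with the pair ordered so that $2\leq y\leq x\leq w$. The classical trace identities give
\[
z+w=xy\quad\text{and}\quad\kappa=x^2+y^2+z^2-xyz-4.
\]
If $z\leq-2$ then $\kappa\geq16$, which is false. As $XY$ is not elliptic, we must have $z\geq2$. The same identities give
\[
(w-x)(x-z)=\kappa+(y-2)(x^2-y-2)\geq\kappa,
\]
and so $z\leq x-\kappa/w$. Since $[XY,Y]=[X,Y]$, the pair $XY,Y$ is again admissible. In passing to it, $w$ is replaced by $x\leq w$, and the sum of the two traces drops by at least $\kappa/w$. Repeating this step makes the sum negative, which is absurd.
\end{proof}

\begin{lemma}\label{cover}
If $s,t\geq0$ and $st<1$, then $(0,\infty)$ is disjoint from $\LB$.
\end{lemma}

\begin{proof}
Suppose not, and take $\epsilon>0$ so small that $J=(\epsilon,1/\epsilon)$ meets $\LB$ and $(b^2\epsilon+t)(a^2\epsilon+s)<1$. By this inequality, and because $f,h\neq\Id$, we have
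\[
f(\epsilon)<\epsilon,\qquad h(\epsilon)<f(1/\epsilon),\qquad 1/\epsilon<h(1/\epsilon).
\]
Hence the open intervals $f(J)$ and $h(J)$ cover $\overline J$. Let $D\subseteq\HH$ be the open half-disc with diameter $J$. Then $f(D)$ and $h(D)$ are the half-discs with diameters $f(J)$ and $h(J)$, so the set
\[
K=D\setminus\bigl(f(D)\cup h(D)\bigr)
\]
is relatively compact in $\HH$.

Starting from any $z_0\in D$, we define points $z_{n+1}=g_n^{-1}(z_n)$ of $D$, with $g_n\in\SF$, as follows. If $z_n\notin K$, choose $g_n\in\{f,h\}$ with $z_n\in g_n(D)$. If $z_n\in K$, choose any $g_n\in\SF$ with $g_n^{-1}(z_n)\in D$; one exists because $J$ meets $\LB$.

We claim that $(z_n)$ accumulates in $\HH$. This is clear if $z_n\in K$ infinitely often. Otherwise $g_n\in\{f,h\}$ for all large $n$. Since $s,t\geq0$, neither $f$ nor $h$ increases the argument of a point of $\HH$, so $\arg z_n$ is eventually non-decreasing. The claim follows, as $\{z\in D\colon\arg z\geq\theta\}$ is relatively compact in $\HH$ for every $\theta>0$.

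We finish with an observation from \cite{JS}. The maps $G_n=g_0g_1\cdots g_{n-1}$ send $z_n$ to $z_0$. Since $\PSL$ acts properly on $\HH$, some subsequence $(G_{n_k})$ converges in $\PSL$. Then the elements $G_{n_k}^{-1}G_{n_{k+1}}$ of $\SF$ converge to $\Id$, contradicting $\F\in\SD$.
\end{proof}

\section{Limits of semidiscrete and inverse-free tuples}

We first prove the trace inequality.

\begin{proof}[Proof of Theorem~\ref{ineq}]
Let $\F\in\SDP$. By Lemma~\ref{interval}, $\F$ has no invariant interval and the points $\alpha(f_i)$ do not all coincide. Suppose that some $h\in\SF$ satisfies $\lvert\tau(f_i,h)\rvert<1$ for all $i$.

For each $i$ with $\alpha(f_i)\neq\alpha(h)$, Lemmas~\ref{descent} and~\ref{cover} give an interval $J_i$ that has $\alpha(h)$ as an endpoint, is invariant under $f_i$, and is disjoint from $\LB$. There is at least one such $i$, so $\alpha(h)$ lies in the closure of a gap $U$. By Lemma~\ref{perfect} this gap is unique, and so it contains every $J_i$.

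Now each $f_i$ maps $U$ into some gap. If $\alpha(f_i)\neq\alpha(h)$, that gap contains $f_i(J_i)\subseteq U$. If $\alpha(f_i)=\alpha(h)$, its closure contains $\alpha(h)$. In both cases it is $U$. Thus $U$ is an invariant interval of $\F$, which is a contradiction.
\end{proof}

Next we show that, within $\SD$, having an invariant interval is an open condition (compare \cite[Theorem 4.11]{Ch}). For a non-elliptic transformation $f$, take its matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive trace and put
\[
q_f(x)=b+(a-d)x-cx^2\quad\text{for }x\in\R,\qquad q_f(\infty)=-c.
\]
These are the values of the quadratic form $\xi\mapsto\det(M\xi,\xi)$ at $\xi=(x,1)$ and $\xi=(1,0)$. So the sign of $q_f$ is equivariant under conjugation in $\PSL$, and
\[
C(f)=\{x\in\RR\colon q_f(x)\geq0\}
\]
is a connected set containing the fixed points of $f$. Moreover,
\begin{equation}\label{ends}
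(u,v)\text{ is invariant under }f\quad\Longleftrightarrow\quad q_f(u)\geq0\geq q_f(v).
\end{equation}
To see this, conjugate so that $(u,v)=(0,\infty)$. The right-hand side then says that $b,c\geq0$. Since $ad=1+bc$ and $a+d>0$, this holds exactly when $M$ is non-negative.

\begin{theorem}\label{stable}
If $\F\in\SD$ has an invariant interval, then so does every $\mathcal G=(g_1,\dots,g_N)\in\SD$ that is sufficiently close to $\F$.
\end{theorem}

\begin{proof}
We may take the interval to be $(0,\infty)$. It is enough to find $u\in(-1,1)$ with $q_{g_i}(u)\geq0$ for all $i$. Indeed, the same statement after conjugation by $x\mapsto1/x$ gives $v\in\RR\setminus[-1,1]$ with $q_{g_i}(v)\leq0$ for all $i$, and then \eqref{ends} applies.

Let $Z=\{i\colon f_i(0)=0\}$. If $i\notin Z$ then $q_{f_i}(0)>0$. So we can fix $V=[-\epsilon,\epsilon]$, with $0<\epsilon<1$, such that $V\subseteq C(g_i)$ for all $i\notin Z$ and all $\mathcal G$ near $\F$. It remains to show that $V$ and the sets $C(g_i)$, $i\in Z$, have a common point. For $\mathcal G$ near $\F$ these connected sets have two properties.

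\emph{They do not cover the circle.} For $i\in Z$ we have $q_{f_i}(x)=x(a_i-d_i-c_ix)$ with $c_i\geq0$. Those $f_i$ with $c_i=0$ are dilations, so for them the numbers $a_i-d_i$ are non-zero and of the same sign. Hence there is a real $x_0\notin V$, of large modulus, with $q_{f_i}(x_0)<0$ for all $i\in Z$. These inequalities persist for $\mathcal G$.

\emph{They intersect pairwise.} Let $i,j\in Z$. By continuity $g_i$ has a fixed point in $V$, so $C(g_i)$ meets $V$. The matrices of $f_i$ and $f_j$ are lower triangular. If their largest eigenvalues are $a$ and $b$, then the trace of their product is $a/b+b/a$ or $ab+1/(ab)$, and in both cases $\tau(f_i,f_j)\geq0$. Hence $\tau(g_i,g_j)>-1$. By Lemma~\ref{descent}, either $\alpha(g_i)=\alpha(g_j)$, or some interval is invariant under both $g_i$ and $g_j$. The common fixed point, or the initial point of the interval, lies in $C(g_i)\cap C(g_j)$.

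Thus we have finitely many pairwise intersecting connected subsets of the line $\RR\setminus\{x_0\}$. Such sets have a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\F_m\in\SDP$ and $\F_m\to\F$. Write any $h\in\SF$ as a word in $\F$, and let $h_m$ be the same word in $\F_m$. Then $h_m\to h$, so $h$ is not elliptic, and Theorem~\ref{ineq} gives $\max_i\lvert\tau(f_i,h)\rvert\geq1$ in the limit. Since $\tau$ is continuous and $\tau(f_i,\Id)=0$, the identity is not in the closure of $\SF$. Hence $\F\in\SD$.

If $\F$ were in $\overline{H_P}$, then Lemma~\ref{interval}(2) and Theorem~\ref{stable} would give $\F_m\in\overline{H_P}$ for large $m$. Therefore $\F\in\SDP$.
\end{proof}

\section{The answer to Question~\ref{Q}}\label{counter}

We use the transformations of \cite[Example 5.1]{Ch}, namely
\[
f_1(z)=2z+1,\qquad f_2(z)=z/3,\qquad f_3(z)=5z-4.
\]

\begin{proof}[Proof of Corollary~\ref{answer}]
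Let $\F=(f_1,f_2,f_3,\dots,f_3)\in\PSL^N$. Every element of $\SF$ is an affine map with slope $2^k3^{-l}5^m\neq1$, and so is hyperbolic. Hence $\F\notin\EL$. Theorem~\ref{main} gives $\overline{\HY}\subseteq\SD\cup\overline{H_P}$, so it remains to show that $\F$ lies in neither of these two sets.

The pair $f=f_2$, $h=f_1$ has the form \eqref{normal} with $s=0$ and $t=1$. If $\F$ were in $\SD$, then Lemma~\ref{cover} would contradict the fact that $1=\beta(f_3)\in\LB$.

Finally, the points $\beta(f_1),\alpha(f_2),\beta(f_3),\alpha(f_1)$ are $-1,0,1,\infty$. No interval contains the two attracting points and omits the two repelling points. The cyclic order of these four points is the same for all nearby tuples, so $\F\notin\overline{H_P}$.
\end{proof}

\end{document}
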